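\documentclass[a4paper]{llncs}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\mainmatter

\title{Convex Polytopes with No EL-Shellings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pagestyle{plain}
\maketitle

\begin{abstract}
We construct a $4$-dimensional convex polytope whose face lattice is not EL-shellable, and a CL-shellable graded lattice of length $4$ that is not EL-shellable. Neither lattice has even an R-labeling. We show that the dimension and the length are the smallest possible.
\end{abstract}

\section{Introduction}

Bj\"orner \cite{B80} introduced EL-shellability as a way to shell a poset by labeling its Hasse diagram. Bj\"orner and Wachs \cite{BW83,BW96} developed the more flexible notion of CL-shellability, in which a label may depend on the chain below it. One of their main applications is that the face lattice of every convex polytope is CL-shellable \cite[Theorem 4.5]{BW83}. To our knowledge, it has been open since then whether such a lattice must be EL-shellable. EL-labelings are known for special families, such as multiplexes \cite{BN}, but the question has recently been raised even for the permutohedron \cite{R,SS}.

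The first CL-shellable posets that are not EL-shellable are due to Li \cite{Li}, who gave an ungraded example and a graded example of length $5$. Neither is a lattice. Both rely on an atom whose position in a recursive atom ordering is forced, and Li asked whether this can be avoided. Lacina and Stadnyk \cite{LS} separated CL-shellability from Kozlov's CC-shellability \cite{K}, and left open whether a graded CC-shellable poset must be EC-shellable. Ehrenborg and Readdy \cite{ER} found Eulerian posets with positive flag $h$-vector and no R-labeling, and asked for an example that is a lattice or whose order complex is a sphere. In this paper we determine the dimensions in which all polytopes have EL-shellable face lattices. Our polytope answers these three questions as well.

We first fix our terminology, for which \cite{W} and \cite{Z95} are general references. All posets are finite and bounded. An edge labeling assigns to each cover relation $x\lessdot y$ an element $\lambda(x,y)$ of some poset. The face lattice of a polytope $P$ includes $\emptyset$ and $P$, and each of its intervals of positive length is again the face lattice of a polytope.

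\begin{defn} \cite{B80}
An edge labeling is an R-labeling if each closed interval has exactly one maximal chain with increasing labels. It is an EL-labeling if this chain is also lexicographically first in its interval. A poset with an EL-labeling is EL-shellable.
\end{defn}

All our results hold whether ``increasing'' is read weakly or strictly. The negative results use only the following consequence of an R-labeling.

\begin{defn} \cite{ER}
Suppose that each chain $x\lessdot y\lessdot z$ of a graded poset is declared to be an ascent or a descent. A saturated chain is rising if all its consecutive triples are ascents, and falling if they are all descents. The declaration is a triple assignment if each closed interval has exactly one rising maximal chain.
\end{defn}

Every R-labeling gives a triple assignment. A triple assignment restricts to each interval, and it is also a triple assignment of the dual poset.

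We handle CL-shellability through the following equivalent condition.

\begin{defn}\label{def:rao} \cite{BW83}
In a poset of length $1$, the only ordering of the atoms is a recursive atom ordering. In a longer poset, an ordering $a_1,\dots,a_t$ of the atoms is a recursive atom ordering if:
\begin{enumerate}
\item each $[a_j,\hat1]$ has a recursive atom ordering that begins with those of its atoms which lie above some $a_i$ with $i<j$;
\item whenever $i<j$ and $a_i,a_j<y$, some $z$ with $a_j\lessdot z\le y$ lies above an atom $a_k$ with $k<j$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:bw} \cite{BW83,BW96}
A poset is CL-shellable if and only if it has a recursive atom ordering, and in that case its order complex is shellable. The dual of the face lattice of a pure shellable simplicial complex is CL-shellable.
\end{thm}

Our main results are the following.

\begin{thm}\label{thm:polytope}
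For every $d\ge4$ there is a convex $d$-polytope whose face lattice has no triple assignment. This lattice and its dual are CL-shellable, but neither has an R-labeling, so neither is EL-shellable. For $d\le3$, the face lattice of every convex $d$-polytope is EL-shellable.
\end{thm}

\begin{thm}\label{thm:lattice}
There is a CL-shellable graded lattice of length $4$ with no triple assignment. Every shellable poset of length at most $3$, graded or not, is EL-shellable.
\end{thm}

Sections 2 and 3 contain the two examples. Section 4 proves the positive parts of both theorems.

\section{Lattice Example}

In this section we construct the lattice of Theorem \ref{thm:lattice}. Let $\Gamma$ be the point-line incidence graph of the projective plane of order $4$. It is connected, has $42$ vertices and $105$ edges, and has no cycle of length $3$ or $4$. Take a new vertex $w$, and let $\Delta$ be the simplicial complex with two kinds of facets:
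\begin{enumerate}
\item a triangle $wac$ for each edge $ac$ of $\Gamma$;
\item a triangle $acb$ for each pair of distinct edges $ac$, $cb$ of $\Gamma$ with a common vertex.
\end{enumerate}
Since $\Gamma$ has no short cycles, the edge $ab$ of a triangle of the second kind lies in no other triangle. Let $L$ be the face lattice of $\Delta$, including $\emptyset$ and a top element $\hat1$. It is graded of length $4$.

We begin with CL-shellability. Order the edges of $\Gamma$ so that each edge after the first meets an earlier one, and list the triangles of the first kind in this order. Each one after the first meets the earlier ones in one or two edges. Then list the triangles of the second kind in any order. Each of these meets the earlier triangles in exactly the two edges $ac$ and $cb$. So $\Delta$ is shellable, and the dual lattice $L^*$ is CL-shellable by Theorem \ref{thm:bw}.

Now suppose that $L^*$, and hence $L$, has a triple assignment. Each edge $ac$ of $\Gamma$ has exactly one endpoint $a$ for which $\emptyset\lessdot a\lessdot ac$ is an ascent. Direct the edge away from that endpoint.

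Consider a triangle $T=acb$ of the second kind in which $ac$ and $bc$ both point to $c$. The triples $a\lessdot ac\lessdot T$ and $b\lessdot bc\lessdot T$ cannot both be ascents, since $[\emptyset,T]$ would then have two rising chains. Say the first is a descent. Then $a\lessdot ab\lessdot T$, the only other maximal chain of $[a,T]$, is an ascent. So is $ab\lessdot T\lessdot\hat1$, the only maximal chain of $[ab,\hat1]$. Thus $T$ lies on the rising chain of $[a,\hat1]$.

The rising chain of $[a,\hat1]$ contains only one triangle, so there are at most $42$ such triangles $T$. But if $d_c$ is the indegree of $c$, their number is
\[
\sum_c\binom{d_c}{2}\ \ge\ \sum_c(d_c-1)\ =\ 105-42\ =\ 63.
\]
Hence $L^*$ has no triple assignment.

\section{Polytopal Example}

In this section we construct the polytopes of Theorem \ref{thm:polytope}. We show that a triple assignment bounds the number of edges of a certain type, and then build a polytope with too many of them.

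CL-shellability of a face lattice and its dual is the theorem of Bj\"orner and Wachs quoted above, which rests on the line shellings of Bruggesser and Mani \cite{BM}. We recall it in the form that is needed for Li's question.

\begin{lem}\label{lem:rao}
If a linear function $g$ takes distinct values on the vertices of a polytope, then ordering the vertices by $g$ is a recursive atom ordering of the face lattice.
\end{lem}

\begin{proof}
A vertex that does not minimize $g$ on a face has a lower neighbor in that face. This gives the second condition of Definition \ref{def:rao}. For the first, put a vertex $v$ at the origin and realize its vertex figure as a hyperplane section of the cone at $v$. On the vertices of this section, $g$ is negative for the edges leading down from $v$ and positive for the others. Perturb $g$ slightly so that these values become distinct, and use induction on the dimension. \qed
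\end{proof}

We need two lemmas on triple assignments. The first is a case of the standard formula for the M\"obius function in terms of falling chains; see \cite{B80}.

\begin{lem}\label{lem:falling}
For any triple assignment of the face lattice of a polytope, each closed interval has exactly one falling maximal chain.
\end{lem}

\begin{proof}
Let $f(x,z)$ be the number of falling maximal chains of $[x,z]$, and let $\ell(x,z)$ be its length. Fix $x<y$. Since each $[z,y]$ has one rising chain, the sum $\sum_{x\le z\le y}(-1)^{\ell(x,z)}f(x,z)$ is a signed count of the pairs $(C,z)$ in which $C$ is a maximal chain of $[x,y]$ that is falling up to $z\in C$ and rising from $z$ on. A chain that occurs in such a pair occurs in exactly two, with consecutive elements $z$. So the sum is $0$. Euler's relation $\sum_{x\le z\le y}(-1)^{\ell(x,z)}=0$ and induction on the length now give $f(x,y)=1$. \qed
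\end{proof}

\begin{lem}\label{lem:count}
Let $P$ be a $4$-polytope whose face lattice has a triple assignment. Let $\mathcal E$ be a set of edges of $P$, let $\mathcal V$ be the set of their endpoints, and let $\mathcal F$ be a set of $2$-faces. If each edge in $\mathcal E$ lies in at most one $2$-face outside $\mathcal F$, then
\[
|\mathcal E|\le 2|\mathcal V|+2|\mathcal F|.
\]
\end{lem}

\begin{proof}
Call an edge exceptional if it lies on the rising or the falling chain of $[v,P]$ for one of its endpoints $v$. By Lemma \ref{lem:falling}, at most $2|\mathcal V|$ edges in $\mathcal E$ are exceptional.

Suppose $e\in\mathcal E$ is not exceptional. Let $F^+$ and $F^-$ be the $2$-faces on the rising and the falling chain of $[e,P]$, respectively. For both endpoints $v$ of $e$, the triple $v\lessdot e\lessdot F^+$ is a descent, since otherwise $[v,P]$ would have a rising chain through $e$. In the same way, $v\lessdot e\lessdot F^-$ is an ascent for both endpoints. In particular $F^+\ne F^-$, so at least one of them is in $\mathcal F$.

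Name the endpoints $u$ and $v$ of $e$ so that $\emptyset\lessdot u\lessdot e$ is an ascent and $\emptyset\lessdot v\lessdot e$ is a descent. Then $\emptyset\lessdot u\lessdot e\lessdot F^-$ is rising and $\emptyset\lessdot v\lessdot e\lessdot F^+$ is falling. So $e$ lies on the rising or the falling chain of $[\emptyset,F]$ for some $F\in\mathcal F$. At most $2|\mathcal F|$ edges have this property. \qed
\end{proof}

The construction has two steps. The first gives a polytope with many prism facets that share no edges. It is inspired by the projected products of polygons of Ziegler \cite{Z04} and Sanyal and Ziegler \cite{SZ}. Those polytopes also have many prism facets, but their prisms share edges.

\begin{lem}\label{lem:prisms}
For all $m\ge3$ and $r\ge2$ there is a $4$-polytope $Q$ with $(2m)^r$ vertices and a family of $r(2m)^{r-1}$ facets such that each member is combinatorially a prism over an $m$-gon and no two members share more than one vertex.
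\end{lem}

\begin{proof}
Let $A=\{\pm1,\dots,\pm m\}$ and $M=\conv\{(j,j^2):1\le j\le m\}$. The polytope
\[
\Pi=\conv\{(a,a^2,|a|):a\in A\}=\{(x,y,z):(z,y)\in M,\ |x|\le z\}
\]
is combinatorially a prism over the $m$-gon $M$, and its vertices are the $2m$ given points. For $a\in A$ put
\[
T(a)=a^2+\varepsilon|a|,\qquad t(a)=a+\varepsilon\bigl(a^2+T(a)\bigr),\qquad \delta(a)=T(a)-t(a)^2.
\]
When $\varepsilon=0$ we have $t(a)=a$ and $\delta(a)=0$. So we can fix $\varepsilon>0$ such that
\begin{equation}\label{eq:gap}
\bigl(t(a)-t(b)\bigr)^2+\delta(a)-\delta(b)>0\qquad\text{for all distinct }a,b\in A.
\end{equation}
The injective linear map $(x,y,z)\mapsto(x,\,y,\,x+2\varepsilon y+\varepsilon^2z,\,y+\varepsilon z)$ sends the vertices of $\Pi$ to the points $p(a)=(a,a^2,t(a),T(a))$. These points span the hyperplane $h=0$, where
\[
h(x_1,x_2,x_3,x_4)=(\varepsilon x_2+x_1)+(\varepsilon x_4-x_3).
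\]

Let $K$ be a large number. For a word $w=(w_1,\dots,w_r)\in A^r$ put
\[
\sigma=\sum_jK^jw_j,\qquad\theta=\sum_jK^{-j}t(w_j),\qquad\nu=\sum_jK^{-2j}\delta(w_j),
\]
and $q(w)=(\sigma,\sigma^2,\theta,\theta^2+\nu)$. For large $K$ the first coordinates of these points are distinct. Let $Q$ be their convex hull.

A line in $A^r$ is the set of $2m$ words that agree with a given word $u$ outside a given position $k$. Fix such a line. Let $\sigma_0,\theta_0,\nu_0$ be the three sums above for the word $u$, with the term $j=k$ omitted. Define an invertible affine map $\varphi$ of $\R^4$ by
\begin{multline*}
\varphi(x)=\bigl(K^{-k}(x_1-\sigma_0),\ K^{-2k}(x_2-2\sigma_0x_1+\sigma_0^2),\\
K^{k}(x_3-\theta_0),\ K^{2k}(x_4-2\theta_0x_3+\theta_0^2-\nu_0)\bigr).
\end{multline*}
For every word $w$ we have $\varphi(q(w))=(\alpha,\alpha^2,\beta,\beta^2+\gamma)$, where
\begin{align*}
\alpha&=w_k+\sum_{j\ne k}K^{j-k}(w_j-u_j),\\
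\beta&=t(w_k)+\sum_{j\ne k}K^{k-j}\bigl(t(w_j)-t(u_j)\bigr),\\
\gamma&=\delta(w_k)+\sum_{j\ne k}K^{2(k-j)}\bigl(\delta(w_j)-\delta(u_j)\bigr).
\end{align*}
If $w$ is on the line, then $\varphi(q(w))=p(w_k)$. If $w$ is not on the line, we let $K\to\infty$ in
\[
h\bigl(\varphi(q(w))\bigr)=(\varepsilon\alpha^2+\alpha)+\bigl(\varepsilon(\beta^2+\gamma)-\beta\bigr).
\]
The first summand is at least $-1/(4\varepsilon)$, and it tends to $+\infty$ if $w_j\ne u_j$ for some $j>k$. The second summand stays bounded if $w_j=u_j$ for all $j<k$. Otherwise, let $j<k$ be the least index with $w_j\ne u_j$. Then the second summand is
\[
\varepsilon K^{2(k-j)}\Bigl(\bigl(t(w_j)-t(u_j)\bigr)^2+\delta(w_j)-\delta(u_j)\Bigr)+O\bigl(K^{2(k-j)-1}\bigr),
\]
which tends to $+\infty$ by (\ref{eq:gap}). In all cases the sum tends to $+\infty$.

There are finitely many lines and words, so we can choose one $K$ such that, for every line, $h\circ\varphi$ is positive at $q(w)$ for all $w$ off the line. Then $Q$ is $4$-dimensional, and the points $q(w)$ on each line are the vertices of a facet affinely isomorphic to $\Pi$. There are $r(2m)^{r-1}$ lines, every word is on a line, and two lines share at most one word. \qed
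\end{proof}

The second step adds one point near each edge of these facets.

\begin{lem}\label{lem:add}
Let $Q$ be a $4$-polytope and let $\mathcal H$ be a family of its facets, no two of which share an edge. There is a $4$-polytope $P$ such that each $H\in\mathcal H$ is a facet of $P$, and each edge of $H$ lies in exactly one $2$-face of $P$ that is not contained in $H$.
\end{lem}

\begin{proof}
Whenever $G$ is a member of $\mathcal H$ or a $2$-face of a member, choose an affine function $g_G$ that is zero on $G$ and positive on $Q\setminus G$.

Let $e$ be an edge of $H\in\mathcal H$, with midpoint $m_e$, and let $F,F'$ be the two $2$-faces of $H$ containing $e$. Pick $p\in F'\setminus e$ and $p'\in F\setminus e$. The three functions $g_F,g_{F'},g_H$ vanish on $e$. Only the first is nonzero at $p$, only the second is nonzero at $p'$, and the third is not identically zero. So their linear parts are independent, and there are points $y_e$ arbitrarily close to $m_e$ with
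\[
g_F(y_e)=g_{F'}(y_e)=0<g_H(y_e).
\]
Every other chosen function is positive at $m_e$, because $H$ is the only member of $\mathcal H$ containing $e$. Take $y_e$ so close to $m_e$ that all these other functions are positive at $y_e$.

Let $P$ be the convex hull of $Q$ and all the points $y_e$. Every chosen function is nonnegative on $P$. For $H\in\mathcal H$, the function $g_H$ is positive at every new point, so $H$ is a facet of $P$. Its faces are therefore faces of $P$.

Now fix $e$ as above and put $m_e$ at the origin. The cone generated by $P$ is contained in
\[
C=\{x:g_F(x)\ge0,\ g_{F'}(x)\ge0,\ g_H(x)\ge0\}.
\]
Modulo the line through $e$, the cone $C$ is a simplicial $3$-dimensional cone whose rays are spanned by $p$, $p'$ and $y_e$. As $P$ contains $e$ and these three points, $P$ generates all of $C$. Hence $e$ lies in exactly three $2$-faces of $P$. Exactly two of them, $F$ and $F'$, are contained in $H$. \qed
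\end{proof}

We can now finish the example. Apply Lemma \ref{lem:prisms} with $m=21$ and $r=5$. This gives a polytope $Q$ with $42^5$ vertices and a family $\mathcal H$ of $N=5\cdot42^4$ prism facets, each having $63$ edges and $23$ two-dimensional faces. Let $P$ be the polytope that Lemma \ref{lem:add} produces from $Q$ and $\mathcal H$. Let $\mathcal V$, $\mathcal E$ and $\mathcal F$ be the sets of all vertices, edges and $2$-faces of members of $\mathcal H$. Each edge in $\mathcal E$ lies in at most one $2$-face of $P$ outside $\mathcal F$, and
\[
|\mathcal E|-2|\mathcal F|=63N-46N=85\cdot42^4>84\cdot42^4=2|\mathcal V|.
\]
By Lemma \ref{lem:count}, the face lattice of $P$ has no triple assignment. For $d>4$, the $(d-4)$-fold pyramid over $P$ is a $d$-polytope that has $P$ as a face, so its face lattice has no triple assignment either. This proves the part of Theorem \ref{thm:polytope} concerning $d\ge4$.

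\section{Smaller Length and Dimension}

In this section we show that the length in Section 2 and the dimension in Section 3 cannot be lowered.

We start with a shellable poset of length at most $3$. Length at most $1$ is trivial, so assume that the length is $2$ or $3$. After removing $\hat0$ and $\hat1$, the order complex is a shellable complex of dimension at most $1$. Its edges therefore form a connected graph, and any other vertices are isolated. List the atoms as $a_1,\dots,a_k$, with the non-isolated atoms $a_1,\dots,a_s$ first, so that each $a_i$ with $2\le i\le s$ has an upper cover $c_i$ in common with an earlier atom. If $s\ge1$, let $c_1$ be any upper cover of $a_1$. Put
\[
\lambda(\hat0,a_1)=0,\qquad\lambda(\hat0,a_i)=i+2\ \ (i\ge2),\qquad\lambda(a_i,c_i)=1\ \ (i\le s),
\]
and $\lambda(c,\hat1)=2$ for every coatom $c$. Give each remaining cover $a_i\lessdot c$ the label $k+3$ if $a_i$ is the first atom below $c$, and the label $3$ otherwise.

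For a coatom $c$ of height $2$, the only increasing chain of $[\hat0,c]$ passes through its first atom. For $i\le s$, the only increasing chain of $[a_i,\hat1]$ passes through $c_i$. The only increasing chain of $[\hat0,\hat1]$ has labels $0,1,2$, or $0,2$ if $s=0$. Each of these chains is lexicographically first, so $\lambda$ is an EL-labeling. This completes the proof of Theorem \ref{thm:lattice}.

For polytopes we use orthogonal projections to make the line shellings of all intervals agree. Call a polytope \emph{perfectly centered} if, for each nonempty face $G$, the point $c_G$ of the affine hull of $G$ nearest to the origin lies in the relative interior of $G$. Such polytopes were studied by Broadie \cite{Br} and by Fukuda and Weibel \cite{FW}.

\begin{thm}\label{thm:centered}
The face lattice of a perfectly centered polytope has an EL-labeling by real numbers.
\end{thm}

\begin{proof}
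Let the polytope lie in $\R^d$. Identify each face $G$ with the cone over $G\times\{1\}$ in $\R^{d+1}$, the empty face with $\{0\}$, and write $\langle G\rangle$ for the linear span. Let $c=(0,\dots,0,1)$. For a nonempty face $G$, the orthogonal projection of $c$ to $\langle G\rangle$ is $(c_G,1)/(1+|c_G|^2)$, which is in the relative interior of $G$. So for each cover $F\lessdot G$ there is a unique vector $n_{FG}\in\langle G\rangle$ that is orthogonal to $\langle F\rangle$ and satisfies $c\cdot n_{FG}=1$, and it is an inner normal of $F$ in $G$. For fixed $F$ these vectors are distinct. Choose a vector $g$ such that the labels
\[
\lambda(F,G)=g\cdot n_{FG}
\]
are distinct for each fixed $F$.

Let $G$ and $G'$ be the two middle elements of an interval $[E,J]$ of length $2$. The vectors $n_{EG}$ and $n_{GJ}$ form an orthogonal basis of $\langle J\rangle\cap\langle E\rangle^\perp$, so $n_{EG'}=\alpha n_{EG}+\beta n_{GJ}$ for some $\alpha,\beta$. Here $\beta>0$, because $n_{EG'}$ differs by a vector in $\langle E\rangle$ from a point of $J\setminus G$. Taking the inner product with $c$ gives $\alpha+\beta=1$. Hence
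\begin{equation}\label{eq:diamond}
\lambda(E,G')-\lambda(E,G)=\beta\bigl(\lambda(G,J)-\lambda(E,G)\bigr).
\end{equation}
In particular, consecutive labels on a chain are never equal.

Now take any interval $[E,H]$ of length at least $2$. Project $H$ orthogonally along $\langle E\rangle$ and intersect the image with the hyperplane $c\cdot x=1$. The result is a polytope with face lattice $[E,H]$, whose vertices are the vectors $n_{EG}$ for the atoms $G$ of $[E,H]$. A vertex minimizes $g$ on this polytope exactly when it is lower than all its neighbors. So by (\ref{eq:diamond}), an atom $G$ has the least label $\lambda(E,G)$ if and only if $\lambda(E,G)<\lambda(G,J)$ for every atom $J$ of $[G,H]$.

The chain of $[E,H]$ that takes the least available label at each step is lexicographically first, and it is increasing by the criterion just proved. Conversely, let $E\lessdot G\lessdot J\lessdot\dots\lessdot H$ be increasing. By induction on the length, its part above $G$ takes the least label at each step. In particular, $\lambda(G,J)$ is least among the atoms of $[G,H]$. The criterion then shows that $\lambda(E,G)$ is least among the atoms of $[E,H]$. So the increasing chain is unique. \qed
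\end{proof}

A point, a segment and a regular polygon are perfectly centered when their centers are at the origin. Every combinatorial type of $3$-polytope has a realization whose edges are all tangent to the unit sphere, with the origin at the barycenter of the points of tangency \cite[Theorem 4.13]{Z95}, \cite{Sp}. In this realization the origin is an interior point. For an edge $e$, the point $c_e$ is the point of tangency. It is not a vertex, since the edges at a vertex cannot all lie in one tangent plane. For a facet $F$, the point $c_F$ is the center of the circle inscribed in $F$. So the realization is perfectly centered, and Theorem \ref{thm:centered} completes the proof of Theorem \ref{thm:polytope}.

\section*{Remark}

Let $L$ be the face lattice of the polytope $P$ of Section 3. Each interval $[e,\hat1]$ of $L$ with $e\neq\hat1$ is the face lattice of a polytope. Applying Lemma \ref{lem:rao} to $g$ and to $-g$ shows that any two of its atoms occur in both orders in recursive atom orderings. This answers the question of Li \cite{Li}.

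The order complex of the proper part of $L$ is a $3$-sphere, and the flag $h$-vector of $L$ is positive by the nonnegativity of the $cd$-index \cite{St}. So $L$ is both a lattice and a sphere of the kind requested by Ehrenborg and Readdy \cite{ER}.

The topological ascents of an EC-labeling, as defined in \cite{LS}, form a triple assignment, and CL-shellable posets are CC-shellable. Hence both of our examples are graded posets that are CC-shellable but not EC-shellable, which settles the case left open in \cite{LS}.

Theorem \ref{thm:centered} also applies to the permutohedron. The vertices of each face are permuted transitively by a group of coordinate permutations, so the centroid of the face is the point of its affine hull nearest to the origin. The lattice of ordered set partitions is therefore EL-shellable. This answers the question of Sagan and Sundaram \cite{SS} in the case of unrestricted block sizes.

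The polytope $P$ is neither simple nor simplicial. We do not know whether the face lattice of every simple polytope, or of every simplicial polytope, is EL-shellable.

\begin{thebibliography}{99}

\bibitem{BN} L. J. Billera and E. Nevo. Nonpolytopal nonsimplicial lattice spheres with nonnegative toric $g$-vector. arXiv:1110.0739.

\bibitem{B80} A. Bj\"orner. Shellable and Cohen-Macaulay partially ordered sets. \emph{Trans. Amer. Math. Soc.} 260 (1980), 159--183.

\bibitem{BW83} A. Bj\"orner and M. Wachs. On lexicographically shellable posets. \emph{Trans. Amer. Math. Soc.} 277 (1983), 323--341.

\bibitem{BW96} A. Bj\"orner and M. Wachs. Shellable nonpure complexes and posets. I. \emph{Trans. Amer. Math. Soc.} 348 (1996), 1299--1327.

\bibitem{Br} M. N. Broadie. A theorem about antiprisms. \emph{Linear Algebra Appl.} 66 (1985), 99--111.

\bibitem{BM} H. Bruggesser and P. Mani. Shellable decompositions of cells and spheres. \emph{Math. Scand.} 29 (1971), 197--205.

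\bibitem{ER} R. Ehrenborg and M. Readdy. On the non-existence of an R-labeling. \emph{Order} 28 (2011). arXiv:1009.4510.

\bibitem{FW} K. Fukuda and C. Weibel. $f$-vectors of Minkowski additions of convex polytopes. \emph{Discrete Comput. Geom.} 37 (2007), 503--516.

\bibitem{K} D. N. Kozlov. General lexicographic shellability and orbit arrangements. \emph{Ann. Comb.} 1 (1997), 67--90.

\bibitem{LS} S. Lacina and G. Stadnyk. Equivalences and distinctions in lexicographic shellability of posets. arXiv:2503.22110.

\bibitem{Li} T. Li. CL-shellable posets with no EL-shellings. arXiv:1907.06833.

\bibitem{R} G. Rossi. Beyond geometric lattices: pseudo-atoms and redundant join representations in the face lattice of the permutohedron. arXiv:2611.25741.

\bibitem{SS} B. E. Sagan and S. Sundaram. Ordered set partition posets. arXiv:2506.23355.

\bibitem{SZ} R. Sanyal and G. M. Ziegler. Construction and analysis of projected deformed products. arXiv:0710.2162.

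\bibitem{Sp} B. A. Springborn. A unique representation of polyhedral types. Centering via M\"obius transformations. \emph{Math. Z.} 249 (2005), 513--517.

\bibitem{St} R. P. Stanley. Flag $f$-vectors and the $cd$-index. \emph{Math. Z.} 216 (1994), 483--499.

\bibitem{W} M. L. Wachs. Poset topology: tools and applications. In \emph{Geometric Combinatorics}, IAS/Park City Math. Ser. 13, Amer. Math. Soc., 2007, 497--615.

\bibitem{Z95} G. M. Ziegler. \emph{Lectures on Polytopes}. Graduate Texts in Mathematics 152, Springer, 1995.

\bibitem{Z04} G. M. Ziegler. Projected products of polygons. \emph{Electron. Res. Announc. Amer. Math. Soc.} 10 (2004), 122--134. arXiv:math/0407042.

\end{thebibliography}

\end{document}
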